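# Nonlinear Dirac equation solitary waves under external driving forces: collective coordinates with error bounds and radiative drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cubic nonlinear Dirac (NLD) equation in 1+1 dimensions with scalar self-interaction, driven by a sum of plane-wave spinor forces of small amplitude $r$. Earlier collective coordinate (CC) theories predict periodic intrinsic oscillations of the solitary wave, without an estimate of the error. We prove asymptotic formulas for its charge, momentum, phase and position up to times $\tau/r$, for any fixed $\tau$. They include the phonons and apply to every weakly relativistic solitary wave, at any velocity, away from explicit resonances. They also contain secular terms that the CC theories miss, namely a loss of charge at a rate $\Gamma r^2$ and a constant radiation force. For a static homogeneous force and a solitary wave at rest with small inverse width $\beta$, we prove that $\Gamma\sim Ce^{-\sqrt3\pi/\beta}$ with $C>0$. The intrinsic oscillations are therefore not periodic.

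## I. Introduction

The NLD equation with scalar self-interaction [1,2] has explicit solitary waves in 1+1 dimensions [3]. Mertens, Cooper, Quintero, Shao, Khare and Saxena [4] studied their response to a weak spinor force by letting the position, width and phase depend on time. Their CC equations give periodic oscillations about a uniform motion. Simulations confirmed the frequency, but the mean velocity was off by up to 14%, and the linear excitations (phonons) had to be treated separately. The method was later extended to forces with different components [5] and improved by a five-coordinate ansatz equivalent to the method of moments [6]. None of these theories controls its error or includes radiation.

The rigorous results known to us concern the unforced equation. Comech, Phan and Stefanov [7] proved asymptotic stability for quintic and higher nonlinearities, under parity and spectral assumptions. For the cubic equation, Boussaïd, Comech, Lührmann and McNulty [8] recently determined the spectrum of the linearization at weakly relativistic solitary waves. We use their theorem as an input. The forced problem remains difficult because the energy is indefinite, the driven field does not decay in space, and the linearization has an embedded eigenvalue.

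Here we derive the CC dynamics from the NLD equation with error bounds and find its secular corrections (Theorem 1). We then prove that these corrections do not vanish for the force of Ref. [4] (Theorem 2).

Several of our tools are classical: modulation theory [9], Kato smoothing [10], and the Fermi golden rule for nonlinear waves [11]. For perturbed Schrödinger solitons, radiative decay is known both formally [12] and rigorously [13]. Exponentially small radiation is computed, following Segur and Kruskal [14], near a complex singularity of the solitary wave (see [15] for a rigorous version). That method leaves a constant whose nonvanishing must be shown, and we show it by explicit inequalities.

Section II reviews the exact solutions and Sec. III introduces the force. Section IV treats the linear excitations. The CC theorem is proved in Sec. V and applied to the static force in Sec. VI. We compare with earlier results in Sec. VII and summarize in Sec. VIII.

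## II. Review of exact solutions to the NLD equation

We take the equation of Ref. [4] on the whole line, with cubic nonlinearity, no damping and $m=g=1$:

$$i\Psi_t=H_0\Psi-N(\Psi)+\sigma_3f,\qquad H_0=-i\sigma_1\partial_x+\sigma_3,\qquad N(\Psi)=(\Psi^\dagger\sigma_3\Psi)\sigma_3\Psi. \tag{2.1}$$

We write $(a,b)=\mathrm{Re}\int a^\dagger b\,dx$. The symplectic form is $(ia,b)$, and the real-linear derivative $N'$ is symmetric. The charge and momentum of a field $u$ form the vector $p[u]=\big((u,u),(u,-iu_x)\big)$.

For $f=0$ and $0<\omega<1$, the solitary wave at rest is $e^{-i\omega t}\psi$. Here $\psi=(A,iB)^T$, $\beta=\sqrt{1-\omega^2}$, and

$$A=\frac{\beta\sqrt{2(1+\omega)}\cosh\beta x}{1+\omega\cosh2\beta x},\quad B=\frac{\beta\sqrt{2(1-\omega)}\sinh\beta x}{1+\omega\cosh2\beta x},\quad S=A^2-B^2=\frac{2\beta^2}{1+\omega\cosh2\beta x}. \tag{2.2}$$

Its charge is $Q=2\beta/\omega$ and its mass is $M=2\cosh^{-1}(1/\omega)$. A boost with $v=\tanh\chi$ and $\gamma=\cosh\chi$ gives the profile

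$$\Phi_p(x)=e^{i\gamma\omega vx}e^{\chi\sigma_1/2}\psi(\gamma x),$$

which we label by $p=(Q,P)$, with $P=\gamma Mv$. Let $T(\theta,q)u=e^{-i\theta}u(\cdot-q)$. Then $Z_0=T(\theta,q)\Phi_p$ is a solution when

$$(\dot\theta,\dot q)=\nabla\mathcal E(p)=(\varpi,v),\qquad \mathcal E=\sqrt{M(Q)^2+P^2},\qquad \varpi=\omega/\gamma .$$

By the $SU(1,1)$ symmetry of the unforced equation [16], so is

$$Z=\sqrt{1+|b|^2}\,Z_0+b\,\sigma_1Z_0^*,\qquad b\in\mathbb C. \tag{2.3}$$

These spinors form a six-dimensional invariant manifold $\mathcal M$, which is symplectic near $b=0$. Indeed, $Q$ and $P$ are coordinates that generate the shifts of $\theta$ and $q$. The $b$ plane is a complex line, hence symplectic. At $b=0$ it is symplectically orthogonal to the other four directions, because the linearized flow has eigenvalues $\pm2i\varpi$ on it and $0$ on them. In particular $p[Z]=p+O(|b|^2)$.

The initial condition is always $\Psi(0)=T(\theta_0,q_0)\Phi$ with $\Phi=\Phi_{p_0}$. Unless an argument is shown, $\omega,\beta,v,\varpi$ refer to $p_0$.

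## III. Externally driven NLD equation

Let $f/r$ be a fixed finite sum of plane waves with constant spinor amplitudes, none of them on the mass shell. This includes the off-shell forces of Refs. [4,5]. The solution of

$$iW_t=H_0W+\sigma_3f/r,\qquad W(0)=0,$$

is a finite sum

$$W=\sum_jW_j,\qquad W_j=c_je^{i(k_jx-E_jt)},\qquad (E_j-H_0)W_j=\sigma_3f_j/r. \tag{3.1}$$

It consists of forced waves and of phonons, for which $f_j=0$ and $E_j^2=1+k_j^2$.

Let $\Psi_{\rm bg}$ solve Eq. (2.1) with zero initial data. The free evolution is an isometry of the algebra of sums $\sum a_ke^{ikx}$ with norm $\sum(1+|k|)^2|a_k|$. A contraction argument in this algebra gives

$$\Delta:=\Psi_{\rm bg}-rW=O(r^2)\quad\text{in }W^{2,\infty},\qquad 0\le t\le\tau/r. \tag{3.2}$$

Seen from the solitary wave, $W_j$ has the phase and frequency

$$\varphi_j=E_jt-k_jq-\theta,\qquad \Lambda_j=E_j-vk_j-\varpi .$$

We assume the nonresonance condition

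**(N)** $\Lambda_j\ne0$ and $\Lambda_j\neq-2\varpi$ for all $j$, and $|\Lambda_j|\ne|\Lambda_l|$ for $j\ne l$.

## IV. Spectrum of the linear excitations

### A. The spectral condition

In the rest frame we insert $\Psi=e^{-i\omega t}(\psi+\xi e^{-i\lambda t}+\sigma_3\zeta^*e^{i\lambda^*t})$ into the unforced equation and linearize. With $\mathcal D(E)=\sigma_2\partial_x+1-S-E\sigma_3$, the result is

$$\mathcal D(\omega+\lambda)\xi=s\psi,\qquad \mathcal D(\omega-\lambda)\zeta=s\psi,\qquad s=\psi^T(\xi+\zeta). \tag{4.1}$$

Let $\kappa_\pm=\sqrt{1-(\omega\pm\lambda)^2}$, with positive real part for $\mathrm{Im}\,\lambda>0$, continued to the real axis. A solution is called *outgoing* if at both ends it is built from the free solutions $\xi\propto e^{-\kappa_+|x|}$ and $\zeta\propto e^{-\kappa_-|x|}$. We need the following condition.

**(S)** The only outgoing solutions with $\mathrm{Im}\,\lambda\ge0$ are the symmetry modes at $\lambda=0,\pm2\omega$.

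Theorem 1.1 of Ref. [8] provides $\omega_*<1$ with the following property. For $\omega_*<\omega<1$, the only eigenvalues are $\lambda=0$, of geometric multiplicity two, and $\lambda=\pm2\omega$, of geometric multiplicity one, and there are no non-$L^2$ virtual levels.

An outgoing solution that is not in $L^2$ would be such a virtual state. At $\lambda=\pm2\omega$ it is also excluded directly, since only one channel is open and the current $\xi^\dagger\sigma_1\xi+\zeta^\dagger\sigma_1\zeta$ is constant. Hence **(S) holds for $\omega_*<\omega<1$.**

### B. Estimates

In the comoving frame the linearized generator is

$$\mathcal L=-i\big(H_0+iv\partial_x-\varpi-N'(\Phi)\big).$$

Let $\Pi$ be the projection onto the symplectic complement of the tangent space of $\mathcal M$ at $\Phi$. It commutes with $\mathcal L$. Put

$$w=\mathrm{sech}(\beta x/4),\qquad \|\eta\|_X=\sup_t\|\eta\|_{H^1}+\|w\eta\|_{L^2_tH^1}.$$

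**Lemma 1.** Assume (S).

(a) If $\eta_t=\mathcal L\eta+\Pi(g_1+g_2)$ and $\eta(0)=\Pi\eta(0)$, then
$$\|\eta\|_X\lesssim\|\eta(0)\|_{H^1}+\|g_1\|_{L^1_tH^1}+\|w^{-1}g_2\|_{L^2_tH^1}.$$

(b) If $w^{-1}g\in H^n$ for all $n$, then for all $n$
$$\int_0^\infty(1+t)^{1/5}\|we^{t\mathcal L}\Pi g\|_{H^n}\,dt<\infty .$$

*Proof.* Let $R(\Lambda)=(\mathcal L+i\Lambda)^{-1}$ on the complexified space. A boost turns $(\mathcal L+i\Lambda)\eta=0$ into Eq. (4.1) with $\lambda=\gamma\Lambda$, up to constant matrices and a factor $e^{\pm i\lambda vx}$. It preserves outgoing solutions, since $\mathrm{Re}\,\kappa_\pm\ge\mathrm{Im}\,\lambda$ and $|v|<1$.

The potential decays exponentially. By the meromorphic Fredholm theorem, $wR(\Lambda)\Pi w$ is therefore meromorphic near each point of $\mathrm{Im}\,\Lambda\ge0$, in the variable $\sqrt{\Lambda-\Lambda_{\rm th}}$ at a threshold. At a pole, the leading Laurent coefficient of $R\Pi g$ would be an outgoing solution, hence tangent to $\mathcal M$ by (S). It would also be symplectically orthogonal to the tangent space, so it vanishes. Thus there are no poles.

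For large $|\Lambda|$, the weighted free resolvent differs by $O(|\Lambda|^{-1})$ from the massless one, which carries each chirality in one direction only. The part of the potential that preserves chirality gives a Volterra equation with uniform bounds. The part that mixes chiralities then gives an operator whose square is $O(|\Lambda|^{-1})$, by one integration by parts in the intermediate variable. Because of the weights, these bounds persist slightly below the real axis. So $wR\Pi w$ is uniformly bounded for $\mathrm{Im}\,\Lambda\ge0$, and its derivative is bounded for large real $\Lambda$.

By Plancherel's theorem, a source $\Pi g_2$ with zero initial data gives

$$\|w\eta\|_{L^2_tL^2}\lesssim\|w^{-1}g_2\|_{L^2_tL^2}. \tag{4.2}$$

Now let $\mathcal L_1$ be the skew-adjoint operator obtained by replacing $-N'(\Phi)$ with $w^4\sigma_3$. In the rest frame this increases the mass by some $V>0$, and there is no outgoing solution. For real $|E|>1$ this follows from current conservation. For $|E|\le1$, an outgoing solution $(a_1,ia_2)^T$ can be taken with $a_1,a_2$ real, and then
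$$(a_1a_2)'=-(1+V-E)a_1^2-(1+V+E)a_2^2<0,$$
although $a_1a_2\to0$ at both ends.

The weighted resolvent of $\mathcal L_1$ is therefore bounded, by the argument above. Kato's theorem [10] gives $\|we^{t\mathcal L_1}\eta_0\|_{L^2_tL^2}\lesssim\|\eta_0\|_{L^2}$ and the dual estimate.

For $\eta_0=\Pi\eta_0$, the difference $e^{t\mathcal L}\eta_0-\Pi e^{t\mathcal L_1}\eta_0$ has zero initial data and the source $\Pi(\mathcal L-\mathcal L_1)e^{t\mathcal L_1}\eta_0$. Equation (4.2) then gives the weighted bound for $e^{t\mathcal L}\eta_0$, and Minkowski's inequality extends it to $g_1$. Duhamel's formula for $\mathcal L_1$ and the dual estimate give the bound on $\sup_t\|\eta\|_{L^2}$. Applying the elliptic operator $\mathcal L$ yields the $H^1$ version, which is (a).

For (b), the Fourier transform of $1_{t>0}we^{t\mathcal L}\Pi g$ is $-wR(\Lambda)\Pi g$. It is smooth except for square-root branch points. It and its derivative are $O(|\Lambda|^{-1})$, since $R\Pi g=(\Pi g-R\Pi\mathcal Lg)/(i\Lambda)$. So it belongs to $H^{3/4}$ in $\Lambda$, that is, $(1+t)^{3/4}\|we^{t\mathcal L}\Pi g\|_{L^2}\in L^2_t$. The Cauchy–Schwarz inequality gives (b) for $n=0$, and powers of $\mathcal L$ give the rest. ∎

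We next allow the solitary wave to deviate from uniform motion. Write $T_t=T(\theta(t),q(t))$, and let

$$T_{s,t}=T\big(\theta(s)+\varpi(t-s),\,q(s)+v(t-s)\big)$$

be its uniform continuation from time $s$. In the laboratory frame, $w$ is always centered at $q(t)$.

**Lemma 2.** Let $\dot\theta-\varpi$ and $\dot q-v$ be $O(r)$ on an interval $[0,t_*]\subset[0,\tau/r]$. If $\rho(0)=0$ and $\rho_t=-i(H_0-N'(T_t\Phi))\rho+g_1+g_2$, then
$$\|\rho\|_X\lesssim\|g_1\|_{L^1_tH^1}+\|w^{-1}g_2\|_{L^2_tH^1}+\|(1-\Pi)T_t^{-1}\rho\|_{(L^2_t\cap L^\infty_t)H^1}.$$

*Proof.* On $[s,s+\delta/r]$ we use the variable $T_{s,t}^{-1}\rho$. Its generator is $\mathcal L$ plus a potential of size $O(\delta)w^2$. Its component in the range of $1-\Pi$ differs from $(1-\Pi)T_t^{-1}\rho$ by $O(\delta\|w\rho\|_{L^2})$. For a small fixed $\delta$, both errors are absorbed in Lemma 1(a). We repeat this on at most $1+\tau/\delta$ intervals, a number independent of $r$. ∎

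### C. Steady response and radiated fluxes

Let $W_j(\varphi)=c_je^{ik_jx-i\varphi}$, so that $T_t^{-1}W_j=W_j(\varphi_j)$. Define

$$G_j(\varphi)=\Pi\,iN'(\Phi)W_j(\varphi),\qquad Y_j(\varphi)=\int_0^\infty e^{s\mathcal L}G_j(\varphi-\Lambda_js)\,ds, \tag{4.3}$$

and let $G$ and $Y$ denote the sums over $j$. Then $Y_j(\Lambda_jt)$ is the outgoing solution of $Y_t=\mathcal LY+G_j$.

Far from the solitary wave, $Y_j$ consists of free waves with spinor amplitudes $a_\alpha$, wavenumbers $k_\alpha$ and laboratory frequencies $E_\alpha$. They satisfy $E_\alpha-vk_\alpha-\varpi=\pm\Lambda_j$. We call a wave *direct* for the upper sign and *converted* for the lower sign. It carries away the charge flux $J_\alpha=|k_\alpha/E_\alpha-v|\,|a_\alpha|^2$. We set

$$\Gamma=2\sum_j\sum_{\rm conv}J_\alpha,\qquad \mathcal F=\sum_j\Big[\sum_{\rm dir}(k_j-k_\alpha)J_\alpha-\sum_{\rm conv}(k_j+k_\alpha)J_\alpha\Big]. \tag{4.4}$$

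Write the equation for $Y_j$ as a free equation with a localized source,

$$i\partial_tY_j=(H_0+iv\partial_x-\varpi)Y_j+g,\qquad g=-N'(\Phi)Y_j+iG_j .$$

We average the free continuity equations for charge, momentum and comoving energy over one period. Denoting the average by $\langle\cdot\rangle$, we get

$$\langle2(Y_j,-ig)\rangle=\sum J_\alpha,\qquad\langle2(-i\partial_xY_j,-ig)\rangle=\sum k_\alpha J_\alpha,\qquad\langle2(Y_j,g_t)\rangle=\sum(\pm\Lambda_j)J_\alpha. \tag{4.5}$$

In the last identity the $N'(\Phi)Y_j$ term is a time derivative. The projection in $G_j$ can be dropped there, because $Y_j$ is symplectically orthogonal to the tangent space. Dividing by $\Lambda_j$ gives a relation of Manley–Rowe type:

$$n_j:=-2\big\langle(N'(\Phi)Y_j,\partial_\varphi W_j)\big\rangle=\sum_{\rm dir}J_\alpha-\sum_{\rm conv}J_\alpha. \tag{4.6}$$

## V. Collective coordinates with error bounds

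**Theorem 1.** Let $\omega_*<\omega<1$, or more generally assume (S). Let $|v|<1$, assume (N), and fix $\tau>0$. For all sufficiently small $r>0$, the solution of Eq. (2.1) exists on $0\le t\le\tau/r$. It has the form $\Psi=Z+\Psi_{\rm bg}+\eta$, with $Z\in\mathcal M$ and

$$b=O(r),\qquad\|\eta\|_{H^1}=O(r^{1/2}),\qquad\|\eta\|_{L^\infty}=O(r^{5/8}).$$

Uniformly on this interval, the coordinates of $Z$ satisfy

$$p(t)=\bar p+\sum_j(1,k_j)\frac{U_j(t)}{\Lambda_j}+r^2t\,d+O(r^{6/5}), \tag{5.1}$$

$$(\theta,q)(t)=(\theta_0,q_0)+t\,\nabla\mathcal E(\bar p)+\tfrac12r^2t^2\,\nabla^2\mathcal E(p_0)\,d+O(r^{1/5}), \tag{5.2}$$

where

$$U_j=-2r\,(N(Z_0),W_j),\qquad \bar p=p_0-\sum_j(1,k_j)\frac{U_j(0)}{\Lambda_j},\qquad d=(-\Gamma,\mathcal F).$$

The result is explicit, because Eq. (5.2) determines $U_j(t)$ up to $O(r^{6/5})$. The rest of this section is the proof.

### A. Modulation equations

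The field $u=\Psi-\Psi_{\rm bg}$ obeys

$$iu_t=H_0u-N(u+\Psi_{\rm bg})+N(\Psi_{\rm bg}).$$

This equation is locally well posed in $H^1$, and the solution continues while its norm is bounded. Near $\mathcal M$, the implicit function theorem gives $u=Z+\eta$ with $(i\eta,e)=0$ for all tangent vectors $e$ at $Z$. Initially $\eta=0$ and $b=0$.

The tangent vector $m=Z_t+i(H_0Z-N(Z))$ has the components $\dot p$, $\dot\theta-\varpi(p)$, $\dot q-v(p)$ and $\dot b$. We have

$$\eta_t=-i(H_0-N'(Z))\eta+irN'(Z)W-m+\mathcal R_1+\mathcal R_2, \tag{5.3}$$

where $\mathcal R_1=i[N(\eta+\Psi_{\rm bg})-N(\Psi_{\rm bg})]$ and every term of $\mathcal R_2$ contains a factor $Z$. By Eq. (3.2),

$$\|\mathcal R_1\|_{H^1}\lesssim(r+\|\eta\|_\infty)^2\|\eta\|_{H^1},\qquad\|w^{-1}\mathcal R_2\|_{H^1}\lesssim\epsilon:=r^2+\|w\eta\|_{H^1}^2 .$$

We differentiate the orthogonality conditions in time. The terms linear in $\eta$ cancel, because the linearized flow preserves both the symplectic form and the tangent bundle of $\mathcal M$. With $\Pi_Z$ the analogue of $\Pi$ at $Z$, there remains

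$$m=r(1-\Pi_Z)\,iN'(Z)W+O(\epsilon). \tag{5.4}$$

The leading term is the Hamiltonian vector field on $\mathcal M$ of $U^{(1)}=-2r(N(Z),W)$.

We argue by continuity. Suppose that on $[0,t_*]\subset[0,\tau/r]$

$$|p-p_0|\le C_1r,\qquad|b|+\|w\eta\|_{H^1}\le r^{1/2},\qquad\|\eta-\eta_1\|_X\le r^{5/8}, \tag{5.5}$$

with $\eta_1$ defined in Eq. (5.7). Implicit constants may depend on $C_1$ and $\tau$.

Then $m=O(r)$, so $\dot\theta-\varpi$, $\dot q-v$ and $\dot\varphi_j-\Lambda_j$ are $O(r)$. For any phase with $\dot\varphi=\Lambda+O(r)$ and $\Lambda\ne0$, we can write $e^{i\varphi}=(i\Lambda)^{-1}\partial_te^{i\varphi}+O(r)$. Hence

$$\int_0^te^{i\varphi}\,dt'=O(1). \tag{5.6}$$

By (N), this applies to $\varphi_j$, $2\varphi_j$, $\varphi_j+2\theta$ and $\varphi_j\pm\varphi_l$ with $j\ne l$.

### B. The radiation field

We propagate what is emitted at time $s$ with the linearization about the uniformly moving wave $T_{s,t}\Phi$:

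$$\eta_1(t)=r\int_0^tT_{s,t}\,e^{(t-s)\mathcal L}\,G(\varphi(s))\,ds. \tag{5.7}$$

The operator $T_t^{-1}T_{s,t}$ is a phase rotation and a shift of size $O(r(t-s))$. Also $\varphi_j(s)=\varphi_j(t)-\Lambda_j(t-s)+O(r(t-s))$. Since $r(t-s)\lesssim r^{1/5}(t-s)^{1/5}$, Lemma 1(b) gives

$$\|w(T_t^{-1}\eta_1-rY(\varphi))\|_{H^1}\lesssim r^{6/5}+r(1+t)^{-1/5},\qquad(1-\Pi)T_t^{-1}\eta_1=O(r^{6/5}), \tag{5.8}$$

$$\partial_t\eta_1=-i(H_0-N'(T_t\Phi))\eta_1+rT_tG(\varphi)+g,\qquad\|w^{-1}g\|_{H^1}\lesssim r^{6/5}. \tag{5.9}$$

Lemma 2 then yields $\|\eta_1\|_X\lesssim r^{1/2}$.

We need a better bound in $L^\infty$. In the complexified space, $\eta_1$ is a finite sum of terms $\hat\eta$ whose source is a fixed function $\hat G$ times $e^{\mp i\varphi_j}$. Each of them obeys the same $X$ bound. Take the upper sign, and let $\mathcal L_0$ be the constant-coefficient part of $\mathcal L$. It commutes with $T_{s,t}$. We use

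$$(\mathcal L+i\Lambda_j)e^{(t-s)\mathcal L}\hat Ge^{-i\varphi_j(s)}=-\partial_s\big[e^{(t-s)\mathcal L}\hat Ge^{-i\varphi_j(s)}\big]+O(r)$$

and integrate by parts in Eq. (5.7). The derivative $\partial_sT_{s,t}$ is $O(r)$ from $H^1$ to $L^2$, and the term containing $\mathcal L-\mathcal L_0$ is integrable by Lemma 1(b). Therefore $\|(\mathcal L_0+i\Lambda_j)\hat\eta\|_{L^2}\lesssim r$.

The symbol of $\mathcal L_0+i\Lambda_j$ is a normal matrix. Its eigenvalues vanish at finitely many wavenumbers, to order at most two, and grow linearly at infinity. Splitting the Fourier integral at distance $\delta=r^{1/4}$ from these wavenumbers gives

$$\|\eta_1\|_\infty\lesssim\delta^{1/2}r^{1/2}+\delta^{-3/2}r\lesssim r^{5/8}. \tag{5.10}$$

### C. The remainder

Equations (5.5), (5.8) and (5.10) imply

$$\|\eta\|_X\lesssim r^{1/2},\qquad\|\eta\|_\infty+\|w\eta\|_{H^1}\lesssim r^{5/8},\qquad\int\epsilon\,dt\lesssim r .$$

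By Eq. (5.4), $\dot b$ equals $r$ times a fixed linear combination of the exponentials $e^{-i(\varphi_j+2\theta)}$, up to $O(r|b|+\epsilon)$. Equation (5.6) and Gronwall's inequality give $b=O(r)$. Hence $Z-T_t\Phi=O(r)$.

We subtract Eq. (5.9) from Eq. (5.3) and use Eq. (5.4). Lemma 2 applies to $\rho=\eta-\eta_1$ with

$$\|g_1\|_{L^1_tH^1}\lesssim r^{-1}r^{5/4}r^{1/2}=r^{3/4},\qquad\|w^{-1}g_2\|_{H^1}\lesssim r^{6/5}+\epsilon\lesssim r^{6/5},\qquad(1-\Pi)T_t^{-1}\rho=O(r^{6/5}).$$

Together with Eq. (5.8), this gives

$$\|\eta-\eta_1\|_X+\|w(T_t^{-1}\eta-rY)\|_{L^2_tH^1}\lesssim r^{7/10}. \tag{5.11}$$

The last two assumptions in Eq. (5.5) are thus strictly improved.

### D. Balance of charge and momentum

Since $iZ$ and $Z_x$ are tangent vectors, $p[u]=p[Z]+p[\eta]$. By Eq. (5.11),

$$p[u]=p+p[\eta_1]+O(r^{6/5}).$$

The free evolution conserves $p[\eta_1]$, so its time derivative is a localized quadratic expression. We substitute Eqs. (5.8) and (5.9) into it, and use Eq. (4.5) for the mean and Eq. (5.6) for the oscillating terms. This gives

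$$p[\eta_1]=r^2t\sum_j\sum_\alpha(1,k_\alpha)J_\alpha+O(r^{6/5}). \tag{5.12}$$

The equation for $u$ is Hamiltonian. Its interaction with the background is

$$\mathcal U(u,\Psi_{\rm bg})=-2(N(u),\Psi_{\rm bg})-(N'(u)\Psi_{\rm bg},\Psi_{\rm bg}).$$

This is invariant under a common phase rotation or translation of both arguments. Hence the two components of $dp[u]/dt$ are the derivatives of $\mathcal U$, in its second argument, along $-i\Psi_{\rm bg}$ and $-\partial_x\Psi_{\rm bg}$. On $W_j$ these operations act as $\partial_{\varphi_j}$ and $k_j\partial_{\varphi_j}$.

The correction $\Delta$ is negligible. Both $\Delta'=-i\Delta$ and $\Delta'=-\Delta_x$ solve the free equation up to $O(r^3)$, so

$$(N(Z),\Delta')=-\frac{d}{dt}(iZ,\Delta')+O(r^3).$$

This integrates to $O(r^2)$, as do the other terms containing $\Delta$. Terms without a factor $Z$ are $O(r\|\eta\|_\infty\|\eta\|_{L^2}^2+r^2\|\eta\|_{L^2}^2)$ and integrate to $O(r^{13/8})$. Up to these errors and $O(r\epsilon)$,

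$$\frac{dp[u]}{dt}=\sum_j(1,k_j)\,\partial_{\varphi_j}\Big[U^{(1)}-2r(N'(Z)\eta,W)-r^2(N'(Z)W,W)\Big], \tag{5.13}$$

where $\partial_{\varphi_j}$ acts on $W$ only.

After differentiation, the third term is, up to $O(r^3)$, a trigonometric polynomial in the phases with zero mean. It integrates to $O(r^2)$. By Eqs. (5.11), (4.6) and (5.6), the second term integrates to $r^2tn_j+O(r^{6/5})$.

For the first term we write $U^{(1)}=\sum_j(U_j^++U_j^-)$, according to the two terms in Eq. (2.3). Here $U_j^+=\sqrt{1+|b|^2}\,U_j$ has the phase $\varphi_j$ and frequency $\Lambda_j^+=\Lambda_j(p)$. The term $U_j^-$ is linear in $b$, with phase $\varphi_j+2\theta$ and frequency $\Lambda_j^-=\Lambda_j(p)+2\varpi(p)$. Equation (5.4) gives

$$\frac{d}{dt}\frac{U_j^\pm}{\Lambda_j^\pm}=\partial_{\varphi_j}U_j^\pm+\Big\{\frac{U_j^\pm}{\Lambda_j^\pm},U^{(1)}\Big\}+O(r\epsilon).$$

The Poisson bracket is $O(r^2)$. It can be evaluated at $p=p_0$ and $b=0$ with an error $O(r^3)$, and there it couples only terms with the same sign.

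For $l\neq j$ the bracket contains the phases $\varphi_j\pm\varphi_l$. For $l=j$ the only surviving term is $U_j^+\{1/\Lambda_j^+,U_j^+\}$, which is proportional to $U_j\partial_{\varphi_j}U_j$ and has the phase $2\varphi_j$. By Eq. (5.6), all these terms integrate to $O(r^2)$. Since $U_j^-=O(r^2)$, we obtain

$$p[u]=p_0+\sum_j(1,k_j)\Big[\frac{U_j(t)-U_j(0)}{\Lambda_j}+r^2tn_j\Big]+O(r^{6/5}).$$

Subtracting Eq. (5.12) and using Eq. (4.6) proves Eq. (5.1).

The explicit terms of $p-p_0$ in Eq. (5.1) are bounded by $C_0r$, with $C_0$ independent of $C_1$. Choosing $C_1=2C_0$ and $r$ small improves the first assumption in Eq. (5.5) as well. So we may take $t_*=\tau/r$.

Finally, Eqs. (5.4) and (5.6) give $(\theta,q)=(\theta_0,q_0)+\int_0^t\nabla\mathcal E(p)\,dt'+O(r)$. Inserting Eq. (5.1) yields Eq. (5.2). ∎

## VI. Radiation caused by a static force

We now take the force $f=r(1,0)^Te^{-iKx}$ studied in Ref. [4]. With $\Omega_K=\sqrt{1+K^2}$ and $c=(-1,K)^T/\Omega_K^2$,

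$$W=e^{-iKx}\Big[c+\frac12\sum_\pm\Big(-c\pm\frac{(1,0)^T}{\Omega_K}\Big)e^{\mp i\Omega_Kt}\Big]. \tag{6.1}$$

When $\gamma|Kv|<\min(\omega,1/2)$, condition (N) reduces to $\gamma(\Omega_K+2Kv)\ne2\omega$. It holds in particular for small $K$ and $v$ when $\omega$ is near 1.

**Theorem 2.**

(a) For $K=v=0$ and $\omega\to1$,
$$\Gamma=2\sqrt3\,\pi^2\Theta^2e^{-\sqrt3\pi/\beta}\,(1+o(1)),$$
where the constant $\Theta$, defined in Eq. (6.7), satisfies $\Theta>0.03$.

(b) For every $|v|<1$ there are $K_*>0$ and $\omega_1<1$ such that $\Gamma>0$ whenever $|K|<K_*$ and $\omega_1<\omega<1$.

All contributions to $\Gamma$ are nonnegative, so for (b) it suffices to study the forced wave. In case (a) the phonon contributes nothing, because its converted frequency $2\omega-1$ lies in the gap.

### A. Reduction to a Fourier coefficient

In the rest frame the force is $rFe^{i(K'x-\nu t)}$, with

$$F=\big(\cosh\tfrac\chi2,\,-\sinh\tfrac\chi2\big)^T,\qquad\nu=\gamma vK,\qquad K'=-\gamma K .$$

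The response solves Eq. (4.1) with $\lambda=\nu-\omega$ and with $-Fe^{iK'x}$ added to the right side of the first equation. It differs from the forced wave plus its $Y_j$ only by decaying tangent modes. For small $K$ the $\xi$ channel is closed. The converted channel $\zeta$ is open, with $E=2\omega-\nu$ and $k=\sqrt{E^2-1}$.

Let $(\xi^\circ,\zeta^\circ)$ be the solution of the homogeneous system (4.1) that equals $(0,\,(E+1,-k)^Te^{-ikx})$ plus an outgoing part. The two systems imply

$$(\xi^{\circ T}\sigma_2\xi+\zeta^{\circ T}\sigma_2\zeta)'=-\xi^{\circ T}Fe^{iK'x}.$$

Write $\zeta\sim a\,(E+1,k)^Te^{ikx}$ as $x\to-\infty$. Integration gives $2ik(E+1)a=-\mathcal I$, so the rest-frame flux to the left is

$$J=\frac{|\mathcal I|^2}{2k(E+1)},\qquad\mathcal I=\int\xi^{\circ T}Fe^{iK'x}dx. \tag{6.2}$$

Put $x=y-i\pi/(2\beta)$. By Eq. (2.2), $|\psi|\le C\beta/|\sinh\beta y|\le C'/|y|$ for $2\le\mathrm{Im}\,y\le\pi/(2\beta)$. As $\beta\to0$,

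$$\psi\to\int_0^\infty\begin{pmatrix}\cos(l/2)\\ \sin(l/2)\end{pmatrix}e^{ily}dl,\qquad S\to\frac1{\frac14-y^2}=\int_0^\infty2\sin(l/2)\,e^{ily}dl. \tag{6.3}$$

The free Green functions are bounded uniformly in $\beta$, and convolution with them commutes with complex translations. On each horizontal line with $\mathrm{Im}\,y\ge y_0$, the potential has $L^1$ norm $O(1/y_0)$. For a large fixed $y_0$, the Born series therefore converges on all these lines and continues $(\xi^\circ,\zeta^\circ)$ analytically.

We move the contour in $\mathcal I$ to $\mathrm{Im}\,y=y_0$. By dominated convergence, $e^{\pi k/(2\beta)}(\xi^\circ,\zeta^\circ)$ tends to the Born solution for the limiting potential (6.3). The convergence of $\xi^\circ$ is in $L^1$, since its channel is closed. Writing the limit as $\int(\hat\xi,\hat\zeta)e^{ily}dl$, we find

$$\mathcal I=e^{-\pi(k-K')/(2\beta)}\big[2\pi F^T\hat\xi(-K')+o(1)\big], \tag{6.4}$$

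locally uniformly in $(\nu,K')$ near $(0,0)$.

The Fourier transform of the limiting potential is supported in $l\ge0$ and vanishes linearly at $l=0$. This zero cancels the pole of the free resolvent at $l=-k$. The Born series in Fourier space is thus a Volterra series on $[-k,k)$. Apart from the incident delta function, $(\hat\xi,\hat\zeta)$ vanishes for $l<-k$ and is continuous on $[-k,k)$, jointly with $\nu$.

### B. The limiting problem

Let $\nu=K'=0$. In the limit $\lambda^2=1$ and $k=\sqrt3$. All Fourier transforms are real on $[-\sqrt3,\sqrt3)$, and $\hat s(-\sqrt3+0)=3$.

We reduce the system to a scalar equation, using invariants like those introduced for the massless model in Ref. [17]. Put
$$\Psi_R=\Psi_1+\Psi_2,\qquad \Psi_L=-i(\Psi_1-\Psi_2),\qquad \partial_\pm=\partial_t\pm\partial_x,\qquad a\wedge b=\mathrm{Im}(a^*b).$$
For any solution of the unforced equation, $\mathcal S=\Psi^\dagger\sigma_3\Psi=\Psi_L\wedge\Psi_R$, and

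$$\partial_+\Psi_R=(1-\mathcal S)\Psi_L,\qquad\partial_-\Psi_L=-(1-\mathcal S)\Psi_R .$$

The quantities $I_R=\Psi_R\wedge\partial_-\Psi_R$ and $I_L=\Psi_L\wedge\partial_+\Psi_L$ then satisfy

$$\partial_+I_R=\partial_-\mathcal S,\qquad\partial_-I_L=\partial_+\mathcal S,\qquad\partial_+\partial_-\ln\mathcal S+(1-\mathcal S)^2=I_RI_L/\mathcal S^2 .$$

The last relation follows from $\partial_+\partial_-\mathcal S=\partial_+\Psi_L\wedge\partial_-\Psi_R-(1-\mathcal S)^2\mathcal S$ and the Plücker identity for $\wedge$.

For the solitary wave $I_R=I_L=-S$. We linearize, with $\delta\mathcal S=se^{-i\lambda t}$, and define $\Sigma$ by $-4\lambda^2\Sigma=\delta I_R+\delta I_L+2s$. The first two relations give $\delta I_R-\delta I_L=4i\lambda\Sigma'$ and the first equation below. The third relation gives the second:

$$s=-(\partial_x^2+\lambda^2)\Sigma,\qquad-(\partial_x^2+\lambda^2)\frac sS-2(1-S)s=\frac{4\lambda^2\Sigma}{S}.$$

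These identities continue analytically and pass to the limit. There, multiplication by $1/S$ becomes $\partial_l^2+\frac14$ in Fourier space. Hence $\hat s=(l^2-1)\hat\Sigma$ and

$$(D\hat\Sigma')'+\tfrac14D\hat\Sigma=2\,\widehat{Ss},\qquad D=(3-l^2)(1+l^2).$$

Set $z(l)=\frac23\hat\Sigma(-l)$ on $[0,\sqrt3]$, so that $z(\sqrt3)=1$. Since $z$ is bounded, $Dz'$ must vanish at $\sqrt3$. Therefore

$$z'=\mathcal Kz:=\frac1D\int_l^{\sqrt3}\Big(\frac{Dz}4-2C[z]\Big)dl',\qquad C[z](l)=\int_l^{\sqrt3}2\sin\frac{l'-l}2\,(l'^2-1)z(l')\,dl'. \tag{6.5}$$

It remains to recover $\hat\xi_1(0)$. In terms of $X=(1-il)(\hat\xi_1+i\hat\xi_2)$, the first equation of (4.1) becomes

$$X''+\frac X4-\frac X{1-il}=\hat s'+\frac i2\hat s .$$

The homogeneous solution with $X_1(0)=0$ and $X_1'(0)=1$ is

$$X_1=(1-il)e^{il/2}\int_0^l\frac{e^{-il'}}{(1-il')^2}\,dl' .$$

Green's identity gives $X(0)=\int_{-\sqrt3}^0(X_1'-\frac i2X_1)\hat s\,dl$. The function $h=\mathrm{Re}(X_1'-\frac i2X_1)$ is even and solves

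$$h''+\frac h4=\frac{(1-l^2)\cos(l/2)+2l\sin(l/2)}{(1+l^2)^2},\qquad h(0)=1,\quad h'(0)=0. \tag{6.6}$$

Thus

$$\hat\xi_1(0)=\tfrac32\Theta,\qquad\Theta=\int_0^{\sqrt3}(l^2-1)\,h(l)\,z(l)\,dl. \tag{6.7}$$

The Appendix proves that $\Theta>0.03$.

For $K=v=0$ the two directions carry equal fluxes, so $\Gamma=4J$. Equations (6.2), (6.4) and (6.7), with $k=\sqrt3+O(\beta^2)$, give (a).

For $K=0$ and general $v$, reflection shows that the limiting amplitudes in the two directions are proportional to $\cosh\frac\chi2\,\hat\xi_1(0)\mp\sinh\frac\chi2\,\hat\xi_2(0)$. At least one of these is nonzero. Continuity and the uniformity in Eq. (6.4) give (b). ∎

The rate need not be exponentially small. Take $v=0$ and $0<|K'-k|=o(\beta)$, so that the force is almost phase matched to the radiation. The first Born term on the real line gives $\mathcal I=\frac32\beta(1+o(1))$, and hence $\Gamma\ge\frac{\sqrt3}4\beta^2(1+o(1))$.

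## VII. Comparison with earlier CC theory and simulations

The potential of the CC theory in Ref. [4] is $U^{cc}=2(Z_0,\sigma_3f)$. The profile equation $N(Z_0)=(H_0+iv\partial_x-\varpi)Z_0$ and Eq. (3.1) give

$$\frac{U_j}{\Lambda_j}=\frac{2(Z_0,\sigma_3f_j)}{\Lambda_j}-2r(Z_0,W_j)+O(r^2).$$

For the static force, put $\Omega=\omega/\gamma-Kv$. Then Eq. (5.1) becomes

$$Q+2r(Z_0,W)=Q_0-\frac{U^{cc}(t)-U^{cc}(0)}{\Omega}-\Gamma r^2t+O(r^{6/5}), \tag{7.1}$$

and $\bar p=p_0+(1,-K)U^{cc}(0)/\Omega$.

The CC oscillation of the charge is therefore correct at first order. However, it describes the solitary wave together with its interference with the background, and not the solitary wave alone.

The phonons do not enter $\bar p$. Since $U^{cc}\propto\cos(\theta-Kq)$, the initial phase $\pi/2$ used in Ref. [4] gives $\bar p=p_0$. The mean velocity then changes only through the radiative acceleration in Eq. (5.2).

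This is consistent with Table I of Ref. [4]. There the simulated mean velocity stays within $4\times10^{-4}$ of $v_0=0.1$, while the three-coordinate prediction deviates by up to 14%. For $K=\mp6\pi/100$, our formula gives $\Omega=0.914$ and $0.877$, against the reported $0.911$ and $0.880$, with a frequency resolution of $0.008$. This comparison is only indicative. Those simulations were done on a ring, and we have not shown that $\omega=0.9$ and $r=0.01$ lie in the range of our theorems.

For $K=v=0$ we use $\int A\,dx=\pi/\sqrt\omega$ and $\int SA\,dx=(1-\omega)\pi/\sqrt\omega$. Theorem 1 then reads

$$Q(t)=Q_0+\frac{2\pi r}{\omega^{3/2}}\big[\cos\theta_0-(1-\omega)\cos\theta-\omega\cos(t-\theta)\big]-\Gamma r^2t+O(r^{6/5}), \tag{7.2}$$

$$\theta(t)=\theta_0+\big(\omega-\pi r\beta\sqrt\omega\cos\theta_0\big)t+\tfrac14\beta\omega^2\Gamma r^2t^2+O(r^{1/5}). \tag{7.3}$$

At the frequency $\omega$, the charge of the solitary wave itself oscillates with only $1-\omega$ times the CC amplitude. For $\omega$ near 1, its main oscillation is the beat with the phonon at the frequency $1-\omega$. Such a beat was seen in the simulated amplitude in Ref. [4], but it is absent from the CC equations.

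Finally, $\Gamma>0$ for $\omega$ near 1, and $\tau$ is arbitrary. For small enough $r$, the loss of charge thus exceeds any fixed multiple of the oscillation amplitude, and the phase departs from every linear function of time by an arbitrarily large amount. The periodic behavior found in Ref. [4] does not persist on the line. The exponential smallness of $\Gamma$ suggests why the drift was not observed.

## VIII. Summary

We have replaced the variational description of driven NLD solitary waves by asymptotic formulas with proved error bounds, valid up to times $\tau/r$ for any fixed $\tau$. They give the mean motion and the oscillations caused by the force and the phonons. They also contain a charge loss $\Gamma r^2$ and a radiation force $\mathcal Fr^2$, both determined by the outgoing fluxes. For the static force we proved that $\Gamma>0$ at small $K$ and found its exponentially small leading term at $K=v=0$.

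The results are unconditional for $\omega$ sufficiently close to 1. For other frequencies, Theorem 1 requires condition (S). The thresholds on $\omega$ and $r$ are not explicit, and the error exponents are not optimized. We have not treated damping, resonant forces, other nonlinearities, or the time scale $r^{-2}$, on which the charge should change by an amount of order one.

## Appendix: Positivity of $\Theta$

Let $t=\sqrt3-l$, with $0\le l\le\sqrt3$. We have $D\ge\sqrt3\,t$ and $|l^2-1|\le2$, and $D(l')\le\frac43D(l)$ for $l'\ge l$.

*Bounds on $z$.* The polynomial $C_0=(3-l^2)^2/12$ satisfies $C_0''=l^2-1$ and $0\le C_0\le t^2$, and it vanishes with its derivative at $\sqrt3$. Hence

$$C_0-C[1]=\int_l^{\sqrt3}2\sin\frac{l'-l}2\,\frac{C_0(l')}4\,dl'\in\Big[0,\frac{t^4}{48}\Big].$$

Also $\int_l^{\sqrt3}(D/4-2C_0)\,dl'=l(3-l^2)^2/12$. Therefore

$$0\le\mathcal K1\le\frac{l(3-l^2)}{12(1+l^2)}+\frac{t^4}{120\sqrt3}\le\frac t8+\frac t{40}=\frac{3t}{20}.$$

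By Eq. (6.5), $c=\sup|z'|/t$ is finite. Then $|z-1|\le ct^2/2$ and $|C[z-1]|\le ct^4/12$, so

$$|\mathcal K(z-1)|\le\frac{ct^3}{18}+\frac{ct^4}{30\sqrt3}\le\frac4{15}ct .$$

Thus $c\le\frac3{20}+\frac4{15}c$, which gives $c\le\frac9{44}$. It follows that

$$z\ge1-\tfrac{27}{88}>0.69,\qquad z'\ge-\tfrac3{55}t. \tag{A1}$$

*Bounds on $h$.* Denote the right side of Eq. (6.6) by $\mu(l)$. It is at most 1, and it is at least $\cos(l/2)/(1+l^2)^2$ because $\tan(l/2)\ge l/2$. We have

$$h'=-\tfrac12\sin\tfrac l2+\int_0^l\cos\tfrac{l-l'}2\,\mu(l')\,dl' .$$

Using $\cos\frac{l-l'}2\cos\frac{l'}2\ge\cos\frac l2$, we obtain

$$l\ge h'\ge\frac12\cos\frac l2\,\Big[\arctan l+\frac l{1+l^2}-\tan\frac l2\Big].$$

The bracket is concave. It vanishes at $l=0$, exceeds $0.73$ at $l=1$, and exceeds $0.3$ at $l=\sqrt3$. Hence

$$h'\ge0.3\,l\ \text{ on }[0,1],\qquad h'\ge0.09\ \text{ on }[1,\sqrt3],\qquad1\le h\le1+l^2/2. \tag{A2}$$

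*Conclusion.* The function $n=l-l^3/3$ is nonnegative and vanishes at both endpoints. Integration by parts gives $\Theta=\int_0^{\sqrt3}n\,(h'z+hz')\,dl$. The relevant integrals are

$$\int_0^1nl\,dl=\frac4{15},\qquad\int_1^{\sqrt3}n\,dl=\frac13,\qquad\int_0^{\sqrt3}nt\Big(1+\frac{l^2}2\Big)dl=\frac{131\sqrt3}{280}.$$

With Eqs. (A1) and (A2),

$$\Theta\ge0.69\,(0.08+0.03)-\frac3{55}\cdot\frac{131\sqrt3}{280}>0.0759-0.0443>0.03 .$$

## References

1. M. Soler, Phys. Rev. D **1**, 2766 (1970).
2. D. J. Gross and A. Neveu, Phys. Rev. D **10**, 3235 (1974).
3. S. Y. Lee, T. K. Kuo and A. Gavrielides, Phys. Rev. D **12**, 2249 (1975).
4. F. G. Mertens, F. Cooper, N. R. Quintero, S. Shao, A. Khare and A. Saxena, arXiv:1502.08006; J. Phys. A **49**, 065402 (2016).
5. F. G. Mertens, F. Cooper, S. Shao, N. R. Quintero, A. Saxena and A. R. Bishop, J. Phys. A **50**, 145201 (2017).
6. N. R. Quintero, S. Shao, R. Alvarez-Nodarse and F. G. Mertens, J. Phys. A **52**, 155401 (2019).
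7. A. Comech, T. V. Phan and A. Stefanov, *Asymptotic stability of solitary waves in generalized Gross–Neveu model*, arXiv:1407.0606.
8. N. Boussaïd, A. Comech, J. Lührmann and M. McNulty, *On the point spectrum and virtual levels of the linearization at solitary waves in the Gross–Neveu model*, arXiv:2612.48702.
9. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
10. T. Kato, Math. Ann. **162**, 258 (1966).
11. I. M. Sigal, Commun. Math. Phys. **153**, 297 (1993); A. Soffer and M. I. Weinstein, Invent. Math. **136**, 9 (1999).
12. Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).
13. S. Cuccagna, E. Kirr and D. Pelinovsky, J. Differential Equations **220**, 85 (2006).
14. H. Segur and M. D. Kruskal, Phys. Rev. Lett. **58**, 747 (1987).
15. O. M. L. Gomide, M. Guardia, T. M. Seara and C. Zeng, Invent. Math. **240**, 661 (2025).
16. A. Galindo, Lett. Nuovo Cimento **20**, 210 (1977); N. Boussaïd and A. Comech, arXiv:1711.05654.
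17. A. Neveu and N. Papanicolaou, Commun. Math. Phys. **58**, 31 (1978).
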